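\documentclass[a4paper,12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\dist}{dist}
\newcommand{\emsec}[1]{\medskip\noindent\emph{#1}}
\newcommand{\lead}{\rightsquigarrow}

\title{\textbf{Tight Bounds for the Oriented Radius of Mixed Multigraphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a \emph{mixed multigraph} some edges are directed and the others are undirected. To \emph{orient} it is to choose a direction for every undirected edge. Let $f(r)$ be the least integer such that every strongly connected bridgeless mixed multigraph of radius $r$ has an orientation of radius at most $f(r)$. The best bounds known so far are $r^2+3r-1\le f(r)\le 1.5r^2+r+1$, and it was conjectured that $f(r)=r^2+O(r)$ [Babu, Benson and Rajendraprasad, J.\ Graph Theory, 2023]. We determine $f(r)$ up to an additive constant by proving that, for every $r\ge1$,
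\[
1.25\,(r^2+r)\;\le\; f(r)\;\le\; 1.25\,(r^2+r)+4 .
\]
In particular, the conjecture is false. For undirected graphs the corresponding value is $r^2+r$ [Chv\'atal and Thomassen, J.\ Comb.\ Theory Ser.\ B, 1978], so directed edges raise the worst case by a factor that tends to $5/4$. The upper bound is achieved by a polynomial time algorithm.
\end{abstract}

\section{Introduction}
\label{secIntro}

A \emph{mixed multigraph}, or simply a \emph{mixed graph}, is a finite multigraph some of whose edges carry a direction. A \emph{walk} may traverse an undirected edge either way, but a directed edge only from its tail to its head. The \emph{length} $|Q|$ of a walk $Q$ is its number of edges, and $Q[x,y]$ is its segment from $x$ to $y$. A mixed graph is \emph{strongly connected} if it has a walk from any vertex to any other. It is \emph{bridgeless} if its underlying undirected multigraph has no cut edge. An \emph{orientation} is a digraph obtained by directing all the undirected edges, and it is \emph{strong} if it is strongly connected.

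Robbins \cite{robbins} showed in 1939 that every connected bridgeless undirected graph has a strong orientation. Boesch and Tindell \cite{bt} proved the same for strongly connected bridgeless mixed graphs. It is then natural to ask how much the distances have to grow.

The \emph{distance} $\dist(x,y)$ is the least length of a walk from $x$ to $y$. For a vertex $u$, put $e_{out}(u)=\max_v \dist(u,v)$ and $e_{in}(u)=\max_v\dist(v,u)$. The larger of these is the \emph{eccentricity} of $u$. The \emph{radius} and the \emph{diameter} are the least and the greatest eccentricity, and a vertex of least eccentricity is \emph{central}. The \emph{oriented radius (diameter)} of a mixed graph is the least radius (diameter) among its orientations. We write $f(r)$ for the largest oriented radius of a strongly connected bridgeless mixed graph of radius $r$, and $\bar f(r)$ for the same maximum over undirected graphs.

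Chv\'atal and Thomassen \cite{ct} proved in 1978 that $\bar f(r)=r^2+r$. For mixed graphs, Chung, Garey and Tarjan \cite{cgt} obtained $f(r)\le 4r^2+4r$. Babu, Benson and Rajendraprasad \cite{bbr} narrowed the range to
\[
r^2+3r-1\le f(r)\le 1.5r^2+r+1
\]
and conjectured that $f(r)=r^2+O(r)$. Li, Ding, Liu, Gao and Zhao \cite{note} later corrected a step in the algorithm of \cite{bbr}, leaving the bound unchanged. We know of no further improvement on either side.

\paragraph{Our results.}
We prove that $1.25(r^2+r)\le f(r)\le 1.25(r^2+r)+4$ for all $r\ge 1$. Section~\ref{secUpper} gives a polynomial time algorithm that finds an orientation of radius at most $1.25r^2+O(r)$. Section~\ref{secSharp} analyses the same algorithm more closely and obtains the stated upper bound (Theorem~\ref{thmUpper}). It also shows that $f(4)=27$, the first value left open by the earlier bounds, and that diameter $d$ guarantees oriented diameter at most $2.5d^2+2.5d+8$, in place of the bound $3d^2+2d+2$ of \cite{bbr}. Section~\ref{secLower} proves the lower bound (Theorem~\ref{thmLower}), which disproves the conjecture. The exact value of $f(r)$ for $r\ge5$ remains open.

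Several ingredients come from earlier work. Growing an oriented subgraph from the centre, one layer at a time and along short cycles, is the method of \cite{ct,cgt}. The idea of balancing two mirror-image procedures against each other is from \cite{bbr}. We keep their names {\sc OrientOut} and {\sc OrientIn}, although our procedures are different. With the length of a short cycle as the unit, each layer in \cite{bbr} adds three units to $e_{out}+e_{in}$. We trace the third unit to two obstacles, which we call odd cycles and sources, and show that it has to be paid only for every second layer. The lower bound combines the same two obstacles: it places three copies of a gadget adapted from \cite{bbr} around a directed triangle.

\subsubsection*{Further Literature}

Most work on this subject concerns the oriented diameter of undirected graphs. Chv\'atal and Thomassen \cite{ct} showed that its maximum over bridgeless graphs of diameter $d$ lies between $d^2/2+d$ and $2d^2+2d$. Babu, Benson, Rajendraprasad and Vaka \cite{bbrv} lowered the leading coefficient of the upper bound to $1.373$. Very recently it was brought down to $1/2$ \cite{aflr,clwz}, and Ai et al.\ \cite{eight} proved the bound $\lceil d^2/2\rceil+d+18$ for simple graphs. These results do not allow edges with a prescribed direction. For mixed graphs, Li, Ding, Liu and Lai \cite{ldll} studied minimum degree conditions that guarantee an orientation of diameter two.

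\section{Upper Bound}
\label{secUpper}

In this section we describe the algorithm {\sc StrongOrientation} and show that $f(r)\le1.25r^2+O(r)$. We begin with some notation and two auxiliary lemmas.

Let $G$ be a strongly connected bridgeless mixed graph of radius $r\ge1$ with a central vertex $u$. We may assume that $G$ has no loops. Put
\[
p(v)=\dist(u,v),\qquad q(v)=\dist(v,u),\qquad \mu(v)=2r+1-p(v)-q(v).
\]
Fix a tree of shortest paths from $u$ and a tree of shortest paths to $u$. Let $T^+_v$ be the path from $u$ to $v$ in the first tree, and $T^-_v$ the path from $v$ to $u$ in the second. Direct every undirected edge that the two trees do not traverse in opposite directions, following the trees wherever they use it. This changes neither $p$ nor $q$. Hence we may assume the following.

\begin{itemize}
\item[$(*)$] Every undirected edge of $G$ has an \emph{upper end} $x$ and a \emph{lower end} $v$, and it is both the last edge of $T_v^+$ and the first edge of $T_v^-$. In particular, $p(v)=p(x)+1$ and $q(v)=q(x)+1$.
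\end{itemize}

From now on, walks are taken in this fixed graph $G$. While the algorithm runs, we call a walk \emph{directed} if each of its edges already has a direction, original or assigned, and the walk follows it. For a walk $Q$ from $x$ to $y$, define its \emph{weight}, \emph{out-excess} and \emph{in-excess} by
\begin{gather*}
w(Q)=p(x)+|Q|+q(y),\\
\delta^+(Q)=p(x)+|Q|-p(y),\qquad \delta^-(Q)=|Q|+q(y)-q(x).
\end{gather*}
Both excesses are non-negative and additive under concatenation. We call $Q$ \emph{short} if $w(Q)\le 2r+1$. Thus
\begin{equation}\label{eqShort}
Q\text{ is short}\iff \delta^+(Q)\le\mu(y)\iff\delta^-(Q)\le\mu(x).
\end{equation}
A walk of length $0$ is short, and so is every segment of a short walk. The weight does not change if we prepend a walk of out-excess $0$ or append a walk of in-excess $0$.

Let $R$ be a set of vertices containing $u$. A \emph{port} of $R$ is an edge with exactly one end in $R$. Its other end is its \emph{outer end}. An \emph{ear} of $R$ is a walk whose first and last edges are distinct ports, whose ends lie in $R$, and whose internal vertices are distinct and lie outside $R$. The two ends may coincide.

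The first lemma below is a form of \cite[Lemma~5]{cgt}; see also \cite{bbr}. In the second, a \emph{star} consists of one or more arcs with a common tail. Both lemmas are proved in the appendix.

\begin{lemma}\label{lemEar}
Every port of $R$ is the first or the last edge of a short ear of $R$.
\end{lemma}

\begin{lemma}\label{lemStars}
Let $D$ be a loopless digraph with all in-degrees at most $1$. Then $D$ has a family of pairwise vertex-disjoint stars and directed odd cycles that covers every vertex of in-degree~$1$.
\end{lemma}

The algorithm has $r$ phases. Put
\[
V_j=\{v: \min\{p(v),q(v)\}\le j\},\qquad m_j=2(r-j)+1 .
\]
Then $m_{j+1}=m_j-2$, and
\begin{equation}\label{eqMu}
v\notin V_{j-1}\ \Rightarrow\ \mu(v)\le m_j,\qquad\qquad \mu(v)\ge m_j-1\ \Rightarrow\ v\in V_j .
\end{equation}
Let $\alpha(v)$ be the least out-excess of a directed walk from $u$ to $v$, and $\beta(v)$ the least in-excess of a directed walk from $v$ to $u$. These values can only decrease as more edges are oriented. After Phase~$j$ we will have a set $R_j\supseteq V_j\cup R_{j-1}$ of \emph{captured} vertices and two numbers $A_j\ge A_{j-1}+m_j$ and $B_j\ge B_{j-1}+m_j$ such that
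\begin{itemize}
\item an undirected edge of $G$ has been oriented if and only if both its ends are in $R_j$;
\item $\alpha(v)\le A_j$ and $\beta(v)\le B_j$ for all $v\in R_j$.
\end{itemize}
We start with $R_0=\{u\}$, $A_0=m_1$ and $B_0=0$. After Phase~$r$ the whole graph is oriented, and its radius is at most $r+\max\{A_r,B_r\}$.

For $v\in V_j\setminus V_{j-1}$, where $j\ge1$, the \emph{stem} of $v$ is the last edge of $T_v^+$ if $p(v)=j$, and the first edge of $T_v^-$ if $q(v)=j$. If both hold, we fix either choice. The other end of the stem is its \emph{base}, and lies in $V_{j-1}$. By $(*)$, a stem that can be traversed towards $v$ is the last edge of $T_v^+$, and a stem that can be traversed away from $v$ is the first edge of $T_v^-$.

Once its stem has a direction, we call $v$ a \emph{down} vertex if the stem points to $v$, and an \emph{up} vertex otherwise. The vertex $u$, which is a base only for $j=1$, counts as down. After Phase~$j$, every $v\in V_j$ is down or up, and
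\begin{equation}\label{eqPolar}
\alpha(v)\le A_{j-1}\ \text{ if $v$ is down},\qquad \beta(v)\le B_{j-1}\ \text{ if $v$ is up}.
\end{equation}

\subsection*{Algorithm {\sc OrientOut}}

We describe the algorithm as it runs in Phase~$j$, and write $R,A,B,m$ for $R_{j-1}$, $A_{j-1}$, $B_{j-1}$, $m_j$.

\emsec{Input:} The state after Phase~$j-1$, and a \emph{mode}, which is $1$ or $2$.

\emsec{Output:} A set $R_j\supseteq R\cup V_j$ with all its edges directed, on which $\alpha\le A+m$ and $\beta\le B+2m$.

\medskip
By \eqref{eqPolar}, or by the choice of $A_0$ when $j=1$, every $x\in V_{j-1}$ satisfies
\begin{equation}\label{eqSlack}
\alpha(x)\le A-m\ \text{ if $x$ is down},\qquad \beta(x)\le B-m\ \text{ if $x$ is up}.
\end{equation}

\emsec{Stage $0$.} The stems of the vertices in $V_j\setminus R$ are ports of $R$. Such a stem is a \emph{source} (of Phase~$j$) if it is not the last edge of any short ear of $R$.

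For $z\notin R$, let $g_j(z)$ be the least in-excess of a walk from $z$ to $R$ that meets $R$ only at its end and whose last edge is not a source. Put $g_j=0$ on $R$. For every $z\notin R$ that has such a walk, select the first edge of an optimal one. The value $g_j+q$ drops by one along a selected edge. So no edge is selected in both directions, and the selected edges lead from $z$ to $R$ along a path of in-excess $g_j(z)$.

For a source $e$, let $P_e$ be the ear that starts with $e$ and then follows selected edges. By Lemma~\ref{lemEar}, some short ear starts with $e$, and its last edge is not a source. Hence $P_e$ is short. No two of the ears $P_e$ traverse an edge in opposite directions.

A source $e$ with base $x$ is \emph{eligible} if $\alpha(x)+\delta^+(P_e[x,z])\le A$ for every internal vertex $z$ of $P_e$. By \eqref{eqShort}, \eqref{eqMu} and \eqref{eqSlack}, a source with a down base is eligible. In mode~$1$, the \emph{early} sources are all the eligible ones. In mode~$2$, they are those with a down base. The other sources are \emph{late}.

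\emsec{Stage $1$.} For every early source $e$, orient $P_e$ along its direction of traversal and capture its vertices. Let $R'$ consist of $R$ and the vertices captured in this stage.

\emsec{Stage $2$.} Let $N$ be the set of those stems of vertices in $V_j\setminus R'$ that are not sources. Each $e\in N$ ends a short ear of $R$, and a final segment of that ear is a short ear of $R'$. Fix a linear order on the edges of $G$. Among the ears of $R'$ that end with $e$, choose $P_e$ of least weight and, subject to this, with the earliest first edge. Call this first edge $\pi(e)$. The interior of $P_e$ is a shortest path in $G-R'$. We take it from a fixed tree of shortest paths of $G-R'$ rooted at the outer end of $\pi(e)$. Then ears with the same first edge never traverse an edge in opposite directions.

\emsec{Observation $1$.} If the four edges $e,\pi(e),e',\pi(e')$ are distinct, then $P_e$ and $P_{e'}$ have no common internal vertex.

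Indeed, suppose that $z$ is one. Compare the segments of the two ears up to $z$, first by weight and then by first edge. We may assume that the segment of $P_e$ comes first. Follow it to $z$, continue along $P_{e'}$, and delete closed subwalks from the interior. We obtain an ear from $\pi(e)$ to $e'$ that contradicts the choice of $P_{e'}$.

\medskip
Let $D$ be the digraph on the ports of $R'$ with the arcs $\pi(e)\to e$ for $e\in N$. The arc $\pi(e)\to e$ represents the ear $P_e$. Cover $N$ by stars and odd cycles as in Lemma~\ref{lemStars}. Every port on one of these cycles is in $N$, so it has a base in $V_{j-1}$. From each odd cycle we take a \emph{triple} $e_1\to e_2\to e_3$ of consecutive ports. If some port of the cycle has a down base, we choose it as $e_1$ and speak of a \emph{down triple}. Otherwise $e_3$ has an up base, and we speak of an \emph{up triple}. The rest of the cycle splits into single arcs, which we treat as stars. Now orient the following \emph{pieces} along their direction of traversal, and capture their vertices.
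\begin{enumerate}[label=\roman*.]
\item For a star, the ears represented by its arcs.
\item For a down triple, the ear $P_{e_2}$, and the final segment of $P_{e_3}$ starting at the last internal vertex of $P_{e_3}$ that lies on $P_{e_2}$. This segment is a \emph{down spur}.
\item For an up triple, the ear $P_{e_3}$, and the initial segment of $P_{e_2}$ ending at the first internal vertex of $P_{e_2}$ that lies on $P_{e_3}$. This segment is an \emph{up spur}.
\end{enumerate}
The spurs exist because both ears of a triple contain the outer end of $e_2$. A spur shares no edge with the other piece of its triple. By Observation~1, pieces from different stars or triples share no edge either. So the orientation is consistent. Every edge of $N$ lies on a piece.

A piece that is not a down spur is an initial segment of a short ear of $R'$. A piece that is not an up spur is a final segment of such an ear, and it ends in $V_{j-1}$. For a vertex $z\notin R'$ on a spur, two applications of \eqref{eqShort} give
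\begin{equation}\label{eqSpur}
\begin{aligned}
\alpha(z)&\le\alpha(x)+m+\mu(z)&&\text{on a down spur, where $x$ is the down base of $e_1$},\\
\beta(z)&\le\beta(y)+m+\mu(z)&&\text{on an up spur, where $y$ is the up base of $e_3$}.
\end{aligned}
\end{equation}

\emsec{Stage $3$.} For every late source $e$, follow $P_e$ from its base, orienting its edges and capturing its vertices. Stop just before the first edge, if any, that Stage~2 has oriented the opposite way. If $P_e$ traverses that edge from $z$ to $z'$, we say that $P_e$ is \emph{blocked at $z$}. The blocking edge is undirected in $G$, and some piece traverses it from $z'$ to $z$. It is not $e$, since pieces enter $R$ only through edges of $N$. Hence $z\notin R$. As $z$ is not the first vertex of the piece, it was captured in Stage~2.

Finally, let $R_j$ be the set of all vertices captured so far, and orient the remaining undirected edges inside $R_j$ arbitrarily. Then $V_j\subseteq R_j$. Moreover, every source has both ends in $R_j$ and is directed away from $R$.

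\begin{lemma}\label{lemPhase}
Every $z\in R_j\setminus R$ satisfies
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\alpha(z)\le A+\mu(z)\le A+m$;
\item $\beta(z)\le B+m$, if $z$ is captured in Stage~$1$, in Stage~$2$, or on an unblocked ear in Stage~$3$;
\item $\beta(z)\le B+m+\min\{g_j(z),m\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Early sources are eligible, so $\alpha\le A$ on $R'$. A vertex captured later either lies on a down spur or is reached from $R'$ by a short directed walk. So (a) follows from \eqref{eqSlack} and \eqref{eqSpur}, or from \eqref{eqShort}. Likewise, a vertex as in (b) either lies on an up spur or has a short directed walk to $R$, which proves (b). If $z$ is captured on a blocked ear, then the rest of that ear has in-excess $g_j(z)$, and this is at most $m$ by \eqref{eqShort}. The ear is directed from $z$ as far as a vertex captured in Stage~2. This gives (c).
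\end{proof}

Thus we may take $A_j=A+m$ and $B_j=B+2m$. We show next that the second $m$ is not needed in two successive phases. This rests on the fact that a short walk cannot get behind a source from elsewhere.

A vertex $y\notin R_{j-1}$ is \emph{$j$-trapped by $e$} if $e$ is the first port of $R_{j-1}$ on $T_y^-$ and $e$ is a source of Phase~$j$. If $y$ is not $j$-trapped, then $g_j(y)=0$. For $x\notin R_{j-1}$, the \emph{$j$-entry} of $x$ is the last port of $R_{j-1}$ on $T_x^+$. We write $x\lead_j y$ if some short walk from $x$ to $y$ uses no source of Phase~$j$. Any short walk all of whose edges have an end outside $R_j$ is of this kind.

\begin{lemma}\label{lemTrap}
Suppose that Phase~$j$ runs {\sc OrientOut}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item No up vertex of $V_j$ is $j$-trapped.
\item If $x\lead_j y$ and $y$ is $j$-trapped by $e$, then $x\notin R_{j-1}$ and $e$ is the $j$-entry of $x$.
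\item Let $z_0\lead_j z_1\lead_j\cdots\lead_j z_k$, where $z_0$ is not $j$-trapped. Then either $g_j(z_k)=0$, or there is an $i<k$ such that $z_i\notin R_{j-1}$, the $j$-entry of $z_i$ is a source, and $g_j(z_k)\le m_j-\mu(z_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $v\in V_j\setminus R_{j-1}$ is up, then its stem is the first edge of $T_v^-$. It is directed into $R_{j-1}$, so it is not a source.

(b) Let $Q$ be the given walk. The closed walk $T_x^+\,Q\,T_y^-$ is short. Consider its maximal stretch outside $R_{j-1}$ that contains the end of $Q$. The walk leaves this stretch through $e$. If it entered through a different port, then deleting closed subwalks would give a short ear ending with $e$, which is impossible. So it also enters through $e$. As $Q$ avoids $e$, this happens on $T_x^+$, and the stretch contains $x$.

(c) We may assume that $z_k$ is $j$-trapped, say by $e$. Let $i$ be the last index for which $z_i$ is not $j$-trapped. By (b) applied to a walk of length $0$, a $j$-trapped vertex is trapped by its own $j$-entry. Repeated use of (b) therefore shows that $e$ is the $j$-entry of each of $z_{k-1},\dots,z_i$.

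Let $c$ be the outer end of $e$. Walk from $z_k$ to $c$ along $T^-_{z_k}$, then to $z_i$ along $T^+_{z_i}$, and then along $T^-_{z_i}$ until $R_{j-1}$ is reached. This walk meets $R_{j-1}$ only at its end, and its last edge is not a source. Its first and third parts have in-excess $0$. Its middle part has in-excess
\[
p(z_i)-p(c)+q(z_i)-q(c)=\mu(c)-\mu(z_i)\le m_j-\mu(z_i).\qedhere
\]
\end{proof}

\begin{lemma}\label{lemSecond}
Suppose that Phases $j$ and $j+1$ both run {\sc OrientOut}, the latter in mode~$2$, and that $B_j\ge B_{j-1}+2m_j-2$. Then $\beta\le B_j+m_{j+1}$ on $R_{j+1}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemPhase}(b), we only have to consider the vertices captured on a blocked ear $P$ of Phase~$j+1$. Let $x$ and $v$ be the first two vertices of $P$. The source $xv$ is late, so $x$ is an up vertex of $V_j$. Let $P$ be blocked at $z$ by the edge $zz'$, which lies on the piece $P'$.

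If $P'$ is an up spur, then $\beta(z)\le B_{j-1}+2m_{j+1}\le B_j$ by \eqref{eqPolar} and \eqref{eqSpur}. Since $\delta^-(P[v,z])\le m_{j+1}$, we are done.

Otherwise $P'$ ends at a vertex $y\in V_j$, and $W=P[v,z]\,P'[z,y]$ is a directed walk through all the vertices in question. By \eqref{eqShort}, $\delta^-(W)\le\mu(v)+\mu(z)$. We can also apply \eqref{eqShort} to $P[v,z']$ and $P'[z',y]$. Together these consist of $W$ and two opposite traversals of $zz'$, whose in-excesses add up to $2$. Hence
\begin{equation}\label{eqDouble}
\delta^-(W)\le\mu(v)+\min\{\mu(z),\,\mu(z')-2\}.
\end{equation}

We claim that $\delta^-(W)+g_j(y)\le 2m_{j+1}$. We have $x\lead_j z'\lead_j y$, and $x$ is not $j$-trapped by Lemma~\ref{lemTrap}(a). So Lemma~\ref{lemTrap}(c) leaves three cases.
\begin{itemize}
\item $g_j(y)=0$. The claim follows from $\mu(v),\mu(z)\le m_{j+1}$.
\item $g_j(y)\le m_j-\mu(z')$. Then $\delta^-(W)+g_j(y)\le\mu(v)+m_j-2\le 2m_{j+1}$.
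\item $g_j(y)\le m_j-\mu(x)$, and the $j$-entry of $x$ is a source. As $x$ is up, this source is not the stem of $x$. So its outer end precedes $x$ on $T_x^+$, which gives $p(x)>j$ and hence $q(x)=j$. The stem $xv$ is the last edge of $T_v^+$, so $p(v)=p(x)+1>j+1$ and hence $q(v)=j+1$. Thus $\mu(v)=\mu(x)-2$, and $\delta^-(W)+g_j(y)\le\mu(z)+m_j-2\le 2m_{j+1}$.
\end{itemize}
By Lemma~\ref{lemPhase}(c), $\beta(y)\le B_{j-1}+m_j+g_j(y)$. So every vertex of $W$ has $\beta\le B_{j-1}+m_j+2m_{j+1}\le B_j+m_{j+1}$.
\end{proof}

\subsection*{Algorithm {\sc OrientIn}}

\emsec{Input:} The state after Phase~$j-1$, where $j\ge2$, and a mode.

\emsec{Output:} A set $R_j\supseteq R_{j-1}\cup V_j$ with all its edges directed, on which $\alpha\le A_{j-1}+2m_j$ and $\beta\le B_{j-1}+m_j$.

\medskip
Reverse all directions, run {\sc OrientOut}, and reverse all directions again. Reversal exchanges $p$ with $q$, $T^+$ with $T^-$, $\alpha$ with $\beta$, $A$ with $B$, and down with up. The role of the sources is taken by the \emph{sinks}, the stems that start no short ear. Everything proved above has a mirror image for {\sc OrientIn}.

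\subsection*{Algorithm {\sc StrongOrientation}}

\emsec{Input:} The graph $G$, the vertex $u$, and a type, \emph{out} or \emph{in}, for each of $n=\lfloor (r-1)/2\rfloor$ \emph{rounds}.

\emsec{Output:} An orientation of $G$ of radius at most $r+\max\{A_r,B_r\}$.

\begin{enumerate}
\item In Phase~$1$, run {\sc OrientOut} in mode~$2$.
\item For $i=1,\dots,n$, carry out Round~$i$, which consists of Phase~$2i$ in mode~$1$ and Phase~$2i+1$ in mode~$2$. Both phases run {\sc OrientOut} in an out-round, and both run {\sc OrientIn} in an in-round.
\item If $r$ is even, carry out Phase~$r$ in mode~$1$. Run {\sc OrientOut} if $B_{r-1}\le A_{r-1}$, and {\sc OrientIn} otherwise.
\end{enumerate}

Each phase needs only shortest path computations and the cover of Lemma~\ref{lemStars}, so the running time is polynomial.

All sources of Phase~$1$ are early, because $u$ is down. By Lemma~\ref{lemPhase}, we may take $(A_1,B_1)=(2m_1,m_1)$. For an out-round formed by Phases $j$ and $j+1$, Lemmas \ref{lemPhase} and~\ref{lemSecond} allow us to take
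\begin{equation}\label{eqRound}
\begin{aligned}
A_j&=A_{j-1}+m_j, &\qquad A_{j+1}&=A_j+m_{j+1},\\
B_j&=B_{j-1}+2m_j, & B_{j+1}&=B_j+m_{j+1}.
\end{aligned}
\end{equation}
For an in-round, $A$ and $B$ change places. So a round adds $5m_j-4$ to $A+B$ and $\pm m_j$ to $B-A$. Step~3 adds $2$ to the smaller bound and $1$ to the other. Summing over the rounds gives $A_r+B_r=2.5r^2+O(r)$. If the types alternate, then $|B_r-A_r|=O(r)$. We have proved the following.

\begin{theorem}\label{thmAsymptotic}
$f(r)\le 1.25r^2+O(r)$.
\end{theorem}

\section{Upper Bound up to an Additive Constant}
\label{secSharp}

To match the lower bound of Section~\ref{secLower}, we have to save $2$ in almost every round. The next lemma does so whenever a round follows one of the opposite type. Its proof shows that if a blocked ear comes close to the bound of Lemma~\ref{lemPhase}, then its sink was eligible, so the ear could not have been left until Stage~3.

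\begin{lemma}\label{lemSave}
Let Phases $j$ and $j+1$ form an out-round with valid bounds
\[
A_j=A_{j-1}+m_j,\quad A_{j+1}=A_j+m_{j+1},\quad B_j\ge B_{j-1}+2m_j-2,\quad B_{j+1}=B_j+m_{j+1}.
\]
If Phase~$j+2$ begins an in-round, then after it $\alpha\le A_{j+1}+2m_{j+2}-2$ on $R_{j+2}$.
\end{lemma}

\begin{proof}
Since $j+3\le r$, we have $m_{j+2}\ge3$. By the mirror image of Lemma~\ref{lemPhase}(b), it is enough to consider the vertices captured on the blocked ear $P$ of a late sink of Phase~$j+2$. Let $v$ and $y$ be the last two vertices of $P$, so that the sink is $vy$ and its base is $y\in V_{j+1}$. Stage~3 follows $P$ backwards from $y$ and stops at a vertex $z\notin R_{j+1}$. The vertex $z'$ before $z$ on $P$ is joined to $z$ by an undirected edge of $G$, which a piece $P'$ traverses from $z$ to $z'$.

If $P'$ is a down spur, then \eqref{eqPolar} and \eqref{eqSpur} give $\alpha(z)\le A_j+2m_{j+2}=A_{j+1}+m_{j+2}-2$. Since $\delta^+(P[z,v])\le m_{j+2}$, we are done. Otherwise $P'$ starts at a vertex $x\in V_{j+1}$. By the mirror image of \eqref{eqDouble}, the directed walk $P'[x,z]\,P[z,v]$ has out-excess at most $\mu(v)+\min\{\mu(z),\mu(z')-2\}$.

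In the rest of the proof, $\alpha$ and $\beta$ denote the values at the end of Phase~$j+1$. It suffices to derive a contradiction from
\begin{equation}\label{eqBad}
\alpha(x)+\mu(v)+\min\{\mu(z),\,\mu(z')-2\}\ \ge\ A_{j+1}+2m_{j+2}-1 .
\end{equation}
The three terms on the left are at most $A_{j+1}$, $m_{j+2}$ and $m_{j+2}$. So they fall short of these values by at most $1$ in total. If $z'$ were the lower end of $zz'$, the third term would be $\mu(z)-4$. Hence $z'$ is the upper end, and
\[
\mu(z)=m_{j+2}-\varepsilon,\qquad \mu(z')=m_{j+1}-\varepsilon\qquad\text{for some }\varepsilon\in\{0,1\}.
\]
As $z\notin V_{j+1}$, we have $p(z'),q(z')\ge j+1$. By \eqref{eqMu}, $z'\in V_{j+1}$. Thus $z$ is the first internal vertex of $P$. The sink is late in mode~$1$, so it is not eligible, which means that $\beta(y)+\delta^-(P[z,y])>B_{j+1}$. By \eqref{eqShort},
\begin{equation}\label{eqLate}
\beta(y)>B_{j+1}-\mu(z)=B_j+2+\varepsilon .
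\end{equation}
In particular, $y\notin R_j$. We contradict \eqref{eqLate} in three steps.

\emsec{Step $1$: tracing back from $x$.}
Call a vertex of $R_{j+1}$ \emph{critical} if it has $\alpha\ge A_{j+1}-1$. By \eqref{eqBad}, $x$ is critical. A critical vertex has $\alpha>A_j$, so it lies outside $R_j$, and it has $\mu\ge m_{j+1}-1$ by Lemma~\ref{lemPhase}(a). In particular $q(x)\ge j+1$ and $p(x)\le j+2$. Hence all vertices of $T_x^+$ are in $V_{j+1}$, and all its edges have a direction.

Move back from $x$ along $T_x^+$ as long as the edges point towards $x$. These edges have out-excess $0$, so every vertex we meet is critical. Since $u$ is not critical, we stop at a critical vertex $s'$ such that the last edge $ss'$ of $T^+_{s'}$ has been oriented from $s'$ to $s$. This edge is undirected in $G$, with upper end $s$. Thus $\mu(s)=\mu(s')+2\ge m_j-1$, and $s\in V_j$ by \eqref{eqMu}. It follows that $ss'$ is the $(j+1)$-entry of $x$. It is directed into $R_j$, so it is not a source of Phase~$j+1$. The walk $P'[x,z']$ shows that $x\lead_{j+1}z'$. So Lemma~\ref{lemTrap}(b) gives that
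\begin{equation}\label{eqFree}
z'\text{ is not $(j+1)$-trapped}.
\end{equation}

Now consider how $s'$ was captured in Phase~$j+1$, which runs in mode~$2$. By \eqref{eqPolar}, the vertices captured in Stage~1 of that phase have $\alpha\le A_{j-1}+m_{j+1}=A_j-2$. So a vertex captured on an ear starting at one of them has $\alpha\le A_{j+1}-2$. By \eqref{eqPolar} and \eqref{eqSpur}, a vertex captured on a down spur has $\alpha\le A_{j-1}+2m_{j+1}=A_{j+1}-2$. None of these is critical. Hence $s'$ is reached from a vertex $t\in R_j$ along a directed initial segment of a short ear.

By \eqref{eqShort}, $\alpha(t)\ge\alpha(s')-m_{j+1}\ge A_j-1>A_{j-1}$. So $t\notin R_{j-1}$, and Lemma~\ref{lemPhase}(a) gives $\mu(t)\ge m_j-1$. Then $t\in V_j$ by \eqref{eqMu}, and $t$ is up by \eqref{eqPolar}. By Lemma~\ref{lemTrap}(a), $t$ is not $j$-trapped.

The segment from $t$ to $s'$ stays short when we append the edge $s's$, whose in-excess is $0$. The walks $T_x^+[s,x]\,P'[x,z']$ and $P[z',y]$ are also short. Every edge of these three walks has an end outside $R_j$. Therefore
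\begin{equation}\label{eqChain}
t\lead_j s\lead_j z'\lead_j y,\qquad \mu(t),\ \mu(s),\ \mu(z')\ \ge\ m_j-2-\varepsilon .
\end{equation}

\emsec{Step $2$: $y$ is not $(j+1)$-trapped.}
Suppose that it is trapped by a source with outer end $c$. Then $c$ lies on $T_y^-$ and is itself $(j+1)$-trapped, so $c\ne z'$ by \eqref{eqFree}. Since $z'\lead_{j+1}y$, Lemma~\ref{lemTrap}(b) shows that $c$ lies on $T^+_{z'}$. Thus $p(z')>p(c)\ge j+1$. We also know that $p(z')+q(z')=2j+2+\varepsilon$ and $q(z')\ge j+1$. This forces
\[
\varepsilon=1,\qquad p(z')=j+2,\qquad q(z')=j+1,
\]
and $cz'$ is the last edge of $T^+_{z'}$.

We have $q(c)\ge j+1=q(z')$. So the edge $cz'$ has in-excess at most $1$, and by $(*)$ it is a directed edge of $G$. By $(*)$ again, the first edge of $T^-_{z'}$ is then a directed edge of $G$ too. It leads to a vertex of $V_j$. Hence $\beta(z')\le B_j$ and $\beta(c)\le B_j+1$.

As $\varepsilon=1$, inequality \eqref{eqBad} forces $\mu(v)=m_{j+2}$, so $q(v)=j+2$. The sink $vy$ is the first edge of $T_v^-$, so $q(y)=j+1$. But $c$ lies on $T_y^-$ and $q(c)\ge j+1$. Hence $c=y$, which contradicts \eqref{eqLate}.

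\emsec{Step $3$: tracing forward from $y$.}
The vertex $y$ was captured in Phase~$j+1$. If this happened on a blocked ear in Stage~3, let $y'$ be the vertex at which that ear is blocked. Otherwise let $y'=y$. By Step~2, $g_{j+1}(y)=0$, so the directed segment from $y$ to $y'$ has in-excess $0$. In both cases, therefore, $y'\notin R_j$, $\beta(y)\le\beta(y')$ and $z'\lead_j y'$.

If $y'$ was captured on an up spur, then $\beta(y')\le B_{j-1}+2m_{j+1}\le B_j$, which contradicts \eqref{eqLate}. Otherwise a directed final segment of a short ear leads from $y'$ to a vertex $y''\in R_j$, and $y'\lead_j y''$. Apply Lemma~\ref{lemTrap}(c) to the sequence $t,s,z',y',y''$. By \eqref{eqChain},
\[
g_j(y'')\le\max\{2+\varepsilon,\ m_j-\mu(y')\}.
\]
Since $\mu(y')\le m_j-2$, this gives $\mu(y')+g_j(y'')\le m_j+\varepsilon$. By \eqref{eqShort} and Lemma~\ref{lemPhase}(c),
\[
\beta(y)\le\mu(y')+\beta(y'')\le \mu(y')+B_{j-1}+m_j+g_j(y'')\le B_{j-1}+2m_j+\varepsilon\le B_j+2+\varepsilon .
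\]
This contradicts \eqref{eqLate} and completes the proof.
\end{proof}

By Lemma~\ref{lemSave} and its mirror image, the term $2m_j$ in \eqref{eqRound} can be replaced by $2m_j-2$ in every round that follows a round of the opposite type. The reduced bounds still satisfy the hypotheses of Lemmas \ref{lemSecond} and~\ref{lemSave}, so this can be done in all such rounds in turn. If Round~$i$ is such a round, it adds $5m_{2i}-6$ to $A+B$. It adds $\pm\tau_i$ to $\Delta=B-A$, where
\[
\tau_i=m_{2i}-2=2r-1-4i
\]
and the sign is positive for an out-round. An out-round that does not follow an in-round adds a further $2$ to both $A+B$ and $\Delta$.

It remains to choose the types. If $n\ge1$, put $k=2\lfloor n/4\rfloor+1$, an odd number that is at most $n$. Let Rounds $1,\dots,k$ alternate, starting with an out-round. Let Rounds $k+1,\dots,n$ also alternate, again starting with an out-round. Only Rounds $1$ and $k+1$ pay the further~$2$.

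After Phase~$1$ we have $A+B=6r-3$ and $\Delta=-(2r-1)$. Also $\sum_{i=1}^n(5m_{2i}-6)=n(10r-10n-11)$, and Step~3 of {\sc StrongOrientation} adds $3$ to $A+B$ when $r$ is even. Hence
\begin{equation}\label{eqSum}
A_r+B_r\le\frac{5r^2+r}{2}+
\begin{cases}4,& r\text{ odd},\\ 5,& r\text{ even}.\end{cases}
\end{equation}

We claim that $|\Delta|\le4$ once the rounds are over. This is clear for $n=0$, when $r\le2$. For $n\ge1$ we have $\tau_1-\tau_2+\dots+\tau_k=2r-3-2k$, so $\Delta=-2k$ after Round~$k$. This settles $n=1$. For $n\ge2$ there are $\ell=n-k\ge1$ further rounds. If $\ell$ is even, they add $2+2\ell$ to $\Delta$. If $\ell$ is odd, they add $2+2(\ell-1)+\tau_n$, where $\tau_n\in\{1,3\}$. So $\Delta$ ends at $2(n+1-2k)$ if $n$ is odd, and at $2(n+1-2k)\pm1$ if $n$ is even. The number $n+1-2k$ is $0$ or $2$ in the first case and $\pm1$ in the second. This proves the claim.

For even $r$, the last phase then leaves $|\Delta|\le3$. Together with \eqref{eqSum}, this gives $2\max\{A_r,B_r\}\le(5r^2+r)/2+8$ for every $r$. Since the radius of the orientation is at most $r+\max\{A_r,B_r\}$, we obtain our upper bound.

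\begin{theorem}\label{thmUpper}
For every $r\ge1$, $f(r)\le 1.25(r^2+r)+4$. An orientation that meets this bound can be found in polynomial time.
\end{theorem}

For $r=4$, the bounds $(A,B)$ after Phases $1$, $3$ and $4$ are $(14,7)$, $(22,20)$ and $(23,22)$. So $f(4)\le27$, and the lower bound $r^2+3r-1$ of \cite{bbr} shows that $f(4)=27$. The diameter of a mixed graph lies between its radius and twice its radius, so Theorem~\ref{thmUpper} also has the following consequence.

\begin{corollary}
Every strongly connected bridgeless mixed multigraph of diameter $d$ has oriented diameter at most $2.5d^2+2.5d+8$.
\end{corollary}

\section{Lower Bound}
\label{secLower}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[line width=0.8pt,
 vx/.style={circle,draw,fill=white,inner sep=1pt,minimum size=18pt,font=\small},
 sh/.style={vx,fill=gray!35}]
\node[vx] (a) at (0,0) {$a$};
\foreach \i in {0,1,2}{
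 \node[vx] (x\i) at ({90-120*\i}:1.4) {$x_{\i}$};
 \node[sh] (b\i) at ({100-120*\i}:3.1) {$b_{\i}$};
 \node[vx] (c\i) at ({55-120*\i}:3.1) {$c_{\i}$};
 \node[sh] (d\i) at ({10-120*\i}:3.1) {$d_{\i}$};
 \draw (a)--(x\i);
 \draw (x\i)--(b\i);
 \draw (x\i)--(c\i);
 \draw[dashed,->] (b\i)--(c\i);
 \draw[dashed,->] (c\i)--(d\i);
}
\draw (d0)--(x1);
\draw (d1)--(x2);
\draw (d2)--(x0);
\end{tikzpicture}
\caption{The mixed graph $H_r$ for $r\ge2$. Solid lines are undirected edges, and dashed arrows are links of length $2r-3$. Each shaded vertex is the root of a copy of $H_{r-2}$.}
\label{figH}
\end{figure}

We construct mixed graphs $H_r$ with a root $a$ by recursion on $r$. The graph $H_0$ is a single vertex. The graph $H_1$ has undirected edges $ab$, $ac$, $ad$ and directed edges $b\to c$ and $c\to d$.

Let $r\ge2$ and $\lambda=2r-3$. A \emph{link} from $x$ to $y$ is a path of length $\lambda$ with new internal vertices, whose middle edge is directed towards $y$ and whose other edges are undirected. To build $H_r$, join $a$ to three vertices $x_0,x_1,x_2$ by undirected edges. For each $i$ modulo $3$, add a gadget $F_i$ consisting of
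\begin{itemize}
\item new vertices $b_i,c_i,d_i$ and undirected edges $x_ib_i$, $x_ic_i$ and $x_{i+1}d_i$;
\item a link from $b_i$ to $c_i$ and a link from $c_i$ to $d_i$.
\end{itemize}
Finally, identify each of the six vertices $b_i,d_i$ with the root of its own copy of $H_{r-2}$ (see Figure~\ref{figH}). If $x_i$ and $x_{i+1}$ were identified, $F_i$ would be the gadget used in \cite{bbr}.

By induction, the undirected edges of $H_r$ form a spanning tree of height $r$ rooted at $a$, and every directed edge joins two vertices at depth $r$. So $H_r$ is strongly connected, and $e_{out}(a)=e_{in}(a)=r$. Every edge lies on a cycle of the underlying graph, so $H_r$ is bridgeless.

We claim that in every strong orientation of $H_r$,
\begin{equation}\label{eqLower}
e_{out}(a)+e_{in}(a)\ge 2.5(r^2+r).
\end{equation}
Distances below are taken in this orientation. The claim is trivial for $r=0$. For $r=1$, the directions $a\to b$ and $d\to a$ are forced. Either direction of $ac$ then gives $\dist(a,d)+\dist(b,a)=5$.

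Let $r\ge2$. The internal vertices of a link have degree two, so each link becomes a directed path in the direction of its middle edge. A copy of $H_{r-2}$ meets the rest of the graph only in its root. Hence the directions $x_i\to b_i$ and $d_i\to x_{i+1}$ are forced. It follows that a directed path can cross $F_i$ only from $x_i$ to $x_{i+1}$, and that it needs at least $\lambda+2$ edges to do so.

At least one of the edges $ax_i$ leaves $a$, and at least one enters $a$. After rotating the indices, we may assume that $a\to x_0$ and $x_2\to a$. If $x_1\to a$, then every path from $a$ to $x_2$ crosses $F_0$ and $F_1$, and every path from $x_0$ to $a$ crosses $F_0$. If $a\to x_1$, then every path from $a$ to $x_2$ crosses $F_1$, and every path from $x_0$ to $a$ crosses $F_0$ and $F_1$. In both cases,
\begin{equation}\label{eqTriangle}
\dist(a,x_2)+\dist(x_0,a)\ge 3(\lambda+2)+2 .
\end{equation}

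Now consider the gadget $F_2$, which leads from $x_2$ to $x_0$. If $x_2\to c_2$, then
\[
\dist(a,b_2)=\dist(a,x_2)+1,\qquad \dist(b_2,a)=2\lambda+1+\dist(x_0,a).
\]
If $c_2\to x_2$, then
\[
\dist(a,d_2)=\dist(a,x_2)+2\lambda+1,\qquad \dist(d_2,a)=1+\dist(x_0,a).
\]
By \eqref{eqTriangle}, some $v\in\{b_2,d_2\}$ therefore satisfies
\[
\dist(a,v)+\dist(v,a)\ge5\lambda+10=10r-5 .
\]
The copy of $H_{r-2}$ rooted at $v$ is strongly oriented, and every path between it and $a$ passes through $v$. By induction,
\[
e_{out}(a)+e_{in}(a)\ge 10r-5+2.5(r-2)(r-1)=2.5(r^2+r),
\]
which proves \eqref{eqLower}.

As in \cite{ct,bbr}, let $G_r$ consist of two copies of $H_r$ with their roots identified. Every path from one copy to the other passes through $a$. So $a$ is a central vertex of $G_r$ and of each of its strong orientations. Hence $G_r$ is a strongly connected bridgeless mixed graph of radius $r$, and by \eqref{eqLower} each of its orientations has radius at least $1.25(r^2+r)$. This gives our lower bound.

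\begin{theorem}\label{thmLower}
For every $r\ge1$, $f(r)\ge1.25(r^2+r)$. In particular, the conjecture $f(r)=r^2+O(r)$ of \cite{bbr} is false.
\end{theorem}

The graphs $G_r$ have no parallel edges, so both bounds also hold for simple mixed graphs. Theorems \ref{thmUpper} and~\ref{thmLower} leave at most five candidates for each value $f(r)$. The values $f(1),\dots,f(4)=3,9,17,27$ show that the smallest candidate is not always the right one.

\begin{problem}
Determine $f(r)-1.25(r^2+r)$ for $r\ge5$. Is it eventually periodic in $r$?
\end{problem}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lemEar}]
The argument follows \cite{cgt,bbr}. Let $e$ be a port of $R$. It is enough to find a walk from $u$ to $u$ of length at most $2r+1$ that uses $e$ exactly once. Indeed, take the segment of this walk that contains $e$ and lies between two consecutive visits to $R$. It is short, and its end edges are distinct ports, one of which is $e$. Deleting closed subwalks from its interior gives the required ear.

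If $e$ is directed from $x$ to $y$, take $T_x^+$, then $e$, then $T_y^-$. So let $e$ be undirected, and put $X=\{z: e\in T_z^+\}$ and $Y=\{z:e\in T_z^-\}$. If some vertex $z$ lies in exactly one of $X$ and $Y$, take $T_z^+\,T_z^-$. Otherwise $X=Y$. By $(*)$, the edge $e$ has exactly one end in $X$. Since $G$ is bridgeless, another edge $e'$ also has exactly one end in $X$. Name its ends $x$ and $y$ so that it can be traversed from $x$ to $y$. Then exactly one of $T_x^+$ and $T_y^-$ contains $e$, and we take $T_x^+$, then $e'$, then $T_y^-$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemStars}]
We use induction on the number of vertices. Suppose that some vertex $v$ has in-degree $1$ and out-degree $0$, and let $c$ be its in-neighbour. Take a suitable family in $D-\{c,v\}$. Apart from $c$, every uncovered vertex that has in-degree $1$ in $D$ is an out-neighbour of $c$. These vertices include $v$, and we add the star that they form with $c$.

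If there is no such $v$, then every vertex of in-degree $1$ has out-degree at least $1$. The number of arcs equals the number of these vertices. So each of them has out-degree exactly $1$, and all other vertices are isolated. The arcs therefore form disjoint directed cycles. We keep the odd cycles and cover each even cycle by disjoint single arcs.
\end{proof}

\end{document}
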